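# Generalized involution models of wreath products: a converse, other top groups, and the projective reflection groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marberg proved that if a finite group $H$ has a generalized involution model, then so does $H\wr S_n$. We prove the converse for every $n\ge3$, and we characterize the permutation groups that can replace $S_n$. We also complete the classification, left open by Caselli and Marberg, of the subquotients $G(r,p,q,n)$ of $\mathbb Z_r\wr S_n$ that have such a model.

## 1. Introduction

Groups are finite and modules are complex. A *Gelfand module* contains every irreducible module exactly once. A $G$-module $V$ is *monomial on* a $G$-set $X$ if it is a direct sum of lines $V_x$, $x\in X$, with $gV_x=V_{gx}$.

Let $\tau\in\operatorname{Aut}G$ with $\tau^2=1$. Then $G$ acts on $\mathcal I_\tau=\{\omega\in G:\omega\tau(\omega)=1\}$ by $g*\omega=g\omega\tau(g)^{-1}$. A *generalized involution model* (GIM) for $\tau$ is a Gelfand module that is monomial on $\mathcal I_\tau$ [BG]. For $\tau=1$ it is an *involution model*. We write $\operatorname{Inv}G=\{w\in G:w^2=1\}$.

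### Previous results

Inglis, Richardson and Saxl [IRS] gave an involution model for $S_n$. Baddeley [B] showed that involution models pass from $H$ to $H\wr S_n$. Marberg [M1] proved the same for GIMs, and I know of no stronger result for general $H$.

Later work treats subquotients for cyclic $H$. Let $p,q\mid r$ and $pq\mid rn$. The group $G(r,p,q,n)$ is the quotient of the reflection group $G(r,p,n)$ by its scalar subgroup $C_q$ of order $q$. Marberg [M2] decided when it has a GIM for $q=1$. Caselli and Marberg [CM] did so when $n=2$, $q$ is odd, or $n$ is odd. They left open the case where $q$ and $n\ge4$ are both even.

### New results

**Theorem A.** *For $n\ge3$, the group $H\wr S_n$ has a GIM if and only if $H$ has one. The same holds for $n=2$ if $H$ has no subgroup of index $2$.*

No assumption is made on the automorphism of $H\wr S_n$. I do not know whether the extra hypothesis for $n=2$ is needed.

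Let $K\le\operatorname{Sym}(\Omega)$, and let $K_f$ denote the stabilizer of a function $f$ on $\Omega$. Call $K$ *hereditary* if it has a module $L$, monomial on $\operatorname{Inv}K$, such that $\bigoplus_{w\in\operatorname{Inv}K_f}L_w$ is a Gelfand module of $K_f$ for every $f$.

**Theorem B.** *Fix an odd prime $\ell>|\Omega|$. The following are equivalent.*

1. *$K$ is hereditary.*
2. *$H\wr K$ has a GIM whenever $H$ has one.*
3. *$\mathbb Z_\ell\wr K$ has a GIM.*

*Hereditary groups include $S_n$, the dihedral groups of odd prime degree, and $A_5$ on six points. A regular group is hereditary exactly when it is $\mathbb Z_2^m$ with $m\le3$.*

Marberg's theorem is the case $K=S_n$.

**Theorem C.** *Let $q$ and $n\ge4$ be even. Then $G(r,p,q,n)$ has a GIM if and only if either*

- *$\gcd(p,n)=2$, and $4\nmid r$ or $4\nmid n$ or $r/q$ is even; or*
- *$(r,p,q,n)$ is $(2,1,2,4)$ or $(4,4,4,4)$.*

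Together with [CM], this decides the question for every $G(r,p,q,n)$. For example, $W(D_{2k})/\{\pm1\}$ has an involution model for all $k\ge2$, while $W(B_{2k})/\{\pm1\}$ has no GIM for $k\ge3$.

## 2. Standard facts

**(F1)** [KM, BG] We have $|\mathcal I_\tau|\le\sum_{\psi\in\operatorname{Irr}G}\psi(1)$. Suppose equality holds, as it does when there is a GIM. Then all twisted Frobenius–Schur indicators equal $1$, and hence:

- $\tau(g)$ is conjugate to $g^{-1}$ for all $g$;
- the Gelfand character at $t$ is $\#\{g:g\tau(g)=t\}$;
- for each irreducible $U$, some nonzero symmetric tensor in $U\otimes U$ is fixed by all pairs $(g,\tau(g))$.

In particular, the Gelfand characters of a Young subgroup $Y$ and of $Y\wr S_2$ count square roots.

**(F2)** If $a\in\mathcal I_\tau$ and $\tau'=\operatorname{Ad}(a)\tau$, then $\omega\mapsto\omega a$ is an isomorphism of $G$-sets $\mathcal I_{\tau'}\to\mathcal I_\tau$. So we may replace $\tau$ by $\tau'$.

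**(F3)** [IRS] The group $S_n$ has an involution model $\bigoplus L_w$ in which the centralizer of $w$ acts on $L_w$ by the sign of its action on the points moved by $w$. Taking products shows that $S_n$ is hereditary.

**(F4)** (Clifford theory.) Let $G=B\rtimes K$, where $B$ is abelian or is the base of a wreath product. Each irreducible $B$-module $U$ extends canonically to its inertia group $B\rtimes K_U$. A $G$-module $V$ is Gelfand if and only if every $\operatorname{Hom}_B(U,V)$ is a Gelfand module of $K_U$.

For $f:\Omega\to\operatorname{Irr}H$, write $U_f=\bigotimes_jU_{f(j)}$ for the corresponding irreducible $H^\Omega$-module.

## 3. Proof of Theorem A

Sufficiency is Marberg's theorem, and also follows from §4. Conversely, let $V$ be a GIM of $G=H\wr S_n$ for $\tau$, with $H\ne1$. Put $B=H^n$ and $d=\sum_{\psi\in\operatorname{Irr}H}\psi(1)$. By (F3) and (F4),
$$\dim V=\sum_{w\in\operatorname{Inv}S_n}\ \sum_{f:\,fw=f}\dim U_f=P(d),\qquad P(t)=\sum_{w\in\operatorname{Inv}S_n}t^{|\operatorname{Fix}w|}|H|^{(n-|\operatorname{Fix}w|)/2}.$$

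First let $n\ge3$. Let $c$ be a cycle whose length is the odd member of $\{n-1,n\}$. Its centralizer in $S_n$ is $\langle c\rangle$. So $c$ has exactly one square root and commutes with no element of order $2$.

**Step 1: normalizing $\tau$.** By (F1), $\tau$ maps each of the $n$ factors of $B$ into the union of the factors. A subgroup of this union lies in one factor, so $\tau$ permutes the factors.

For $\omega\in\mathcal I_\tau$, let $\pi_\omega\in\operatorname{Inv}S_n$ be the permutation of the factors induced by $\operatorname{Ad}(\omega)\tau$. The trace of $c$ on $V^B$ is $1$, so $c$ stabilizes the $B$-orbit of some $\omega$. Then $c$ commutes with $\pi_\omega$, so $\pi_\omega=1$. By (F2) we may assume that $\tau$ preserves each factor.

Now $\tau((1\,j))$ is a conjugate of $(1\,j)$ with the same image in $S_n$. It therefore equals $a_j(1\,j)a_j^{-1}$ for some $a_j$ in the $j$th factor. Put $a=a_2\cdots a_n$ and $\tau'=\operatorname{Ad}(a^{-1})\tau$. Then $\tau'$ fixes $S_n$ pointwise and agrees with $\tau$ on the first factor. So $\tau'$ acts in every coordinate by one automorphism $\sigma$ of $H$, with $\sigma^2=1$.

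Since $\tau^2=1$, the element $a\tau'(a)$ is central in $G$. Its first coordinate is $1$, so it equals $1$. By (F2) we may assume $\tau=\tau'$.

**Step 2: dimension.** The set $\mathcal I_\tau$ consists of the elements $(h_1,\dots,h_n)w$ with $w^2=1$ and $h_{w(j)}=\sigma(h_j)^{-1}$. Thus $P(d)=|\mathcal I_\tau|=P(|\mathcal I_\sigma|)$. As $P$ is strictly increasing on positive numbers, $d=|\mathcal I_\sigma|$.

**Step 3: multiplicities.** Let $\varepsilon_i$ be representatives of the orbits on $\mathcal I_\sigma$, with stabilizers $H_i$. The stabilizer of $(\varepsilon_i,\dots,\varepsilon_i)$ is $H_i\wr S_n$. It acts on the corresponding line by $\lambda_i^{\otimes n}$, possibly multiplied by $\operatorname{sgn}$, where $\lambda_i$ is a linear character of $H_i$. Put $M_i=\operatorname{Ind}_{H_i}^H\lambda_i$. Then $\bigoplus M_i$ is monomial on $\mathcal I_\sigma$ and has dimension $d$. It suffices to show that it is multiplicity-free.

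Let $U$ be an irreducible $H$-module, with multiplicity $m_i$ in $M_i$. By (F4), the trace of $c$ on $\operatorname{Hom}_B(U^{\otimes n},V)$ is $1$. A $G$-orbit in $\mathcal I_\tau$ contributes to this trace only if it contains a $c$-stable $B$-orbit. Such a $B$-orbit lies over $w=1$, which leaves two possibilities.

- The orbit of $(\varepsilon_i,\dots,\varepsilon_i)$ gives the module $M_i^{\otimes n}$, up to $\operatorname{sgn}$. It contributes $m_i$ if $n$ is odd and $m_i^2$ if $n$ is even.
- For even $n$ and $j\ne i$, the orbit of $(\varepsilon_i,\dots,\varepsilon_i,\varepsilon_j)$ gives, up to $\operatorname{sgn}$, the module induced from some $(H\wr S_{n-1})\times H$-module $M'^{\otimes(n-1)}\boxtimes M''$. It contributes the product of the multiplicities of $U$ in $M'$ and $M''$.

All contributions are nonnegative, so $\sum m_i\le1$, as required.

**The case $n=2$.** At most $|H|$ elements $\omega$ have $\pi_\omega\ne1$. Indeed, if there is one, we may assume by (F2) that $\tau$ swaps the factors, and then $b\tau(b)=1$ determines $b\in B$ from its first coordinate. Since $\dim V=d^2+|H|$, some $\pi_\omega$ is trivial, and Steps 1 and 2 apply.

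In Step 3, use $\dim\operatorname{Hom}_B(U^{\otimes2},V)=2$. The stabilizer of $(1\,2)$ is $\{(h,\sigma(h))\}\rtimes S_2$. Its linear character restricts to a character $\mu$ of $H$ with $\mu=\mu\circ\sigma=\mu^{-1}$. By hypothesis $\mu=1$, so this orbit contributes dimension $1$. Hence $\sum m_i^2\le1$. ∎

## 4. Proof of Theorem B

**1 ⇒ 2.** Let $M=\bigoplus_\psi U_\psi$ be a GIM of $H$ for $\sigma$. Let $\tau$ act on $H\wr K$ by $\sigma$ in each coordinate. Define
$$V=\bigoplus_{w\in\operatorname{Inv}K}\Bigl(L_w\otimes\bigoplus_{f:\,fw=f}U_f\Bigr)\subseteq L\otimes M^{\otimes\Omega}.$$
Then $\operatorname{Hom}_{H^\Omega}(U_f,V)=\bigoplus_{w\in\operatorname{Inv}K_f}L_w$, so $V$ is Gelfand by (F4).

The $w$-summand is the tensor product of $L_w$, a copy of $M$ for each fixed point, and a copy of $R=\bigoplus_\psi U_\psi\otimes U_\psi$ for each 2-cycle. Let $\rho\in R$ be the sum of the symmetric tensors from (F1). It generates the multiplicity-free $H^2$-module $R$, whose dimension is $|H|$. So the vectors $(h,1)\rho$ form a basis, and
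$$R\cong\operatorname{Ind}_{\{(h,\sigma(h))\}\rtimes S_2}^{H\wr S_2}1.\tag{1}$$
The group $H\wr S_2$ permutes this basis as it permutes the twisted involutions $(h,\sigma(h)^{-1})(1\,2)$. Tensoring these lines with those of $L$ and $M$ makes $V$ monomial on $\mathcal I_\tau$.

**2 ⇒ 3.** The regular module of $\mathbb Z_\ell$ is a GIM for inversion.

**3 ⇒ 1.** Let $N=\mathbb Z_\ell^\Omega$, and let $V$ be a GIM of $G=N\rtimes K$ for $\tau$. By (F1), $-\tau|_N$ preserves every $K$-orbit. So it permutes the standard basis. Applying it to a vector with distinct coordinates shows that this permutation lies in $K$.

By Schur–Zassenhaus, $N$ has a complement in $G\rtimes\langle\tau\rangle$ containing $K$. This complement acts faithfully on $N$ as $K\times\{\pm1\}$. By (F2) we may therefore assume that $\tau$ inverts $N$ and fixes $K$ pointwise.

The twisted involutions over $w\in\operatorname{Inv}K$ now form one $N$-orbit. The stabilizer of $w$ is $(1-w)N\rtimes C_K(w)$. Its linear characters are trivial on $(1-w)N$, which has odd order and is inverted by $w$. So for each character $\chi$ of $N$, the $\chi$-eigenspace of $V$ is isomorphic to $\bigoplus_{w\in\operatorname{Inv}K_\chi}V_w$ as a $K_\chi$-module. Every $K_f$ is some $K_\chi$, so $L=\bigoplus_{w\in\operatorname{Inv}K}V_w$ is as required.

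**Examples.** For a dihedral group of order twice an odd number, take $L_1$ trivial and let each reflection $w$ act on $L_w$ by $-1$. This is an involution model. In prime degree, every proper $K_f$ has order at most $2$, so the model is hereditary.

For $A_5$, take $L_1$ trivial, and induce a character of the Klein group $C_K(w)$ that is $-1$ on $w$. The induced constituents have degrees $3,3,4,5$ and are the four nontrivial irreducibles. The same lines give involution models for the subgroups of orders $1,2,6,10$. They do so for a Klein group too, since its normalizer permutes its three nontrivial characters cyclically. The remaining proper subgroups are $\mathbb Z_3$, $\mathbb Z_5$ and $A_4$. On six points they have the same orbits as overgroups of orders $6$, $10$ and $60$, so none is a $K_f$.

If $K$ is regular, every subgroup is a $K_f$. A cyclic group with an involution model has order at most $2$, so a hereditary $K$ is $\mathbb Z_2^m$. Let $\lambda_a$ be the character of $L_a$, normalized by tensoring so that $\lambda_0=1$. Heredity says that $a\mapsto\lambda_a|_A$ is injective on every subgroup $A$. Considering $|A|\le4$, this is equivalent to
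$$\lambda_a(a)=-1,\qquad\lambda_a(b)\lambda_b(a)=-1\qquad(a,b\ne0,\ a\ne b).$$
On $\mathbb F_8$ and its subgroups, $\lambda_a(b)=(-1)^{\operatorname{Tr}(b/a)}$ is a solution. In any solution, the character $\lambda_a\lambda_b\lambda_{a+b}$ equals $-1$ outside $\langle a,b\rangle$. This forces $m\le3$. ∎

## 5. Notation for Theorem C

From now on $q$ is even, $n=2k\ge4$, and $h=r/2$. We use two results from [CM].

- Theorem 1.6: for even $n\ge4$, a GIM can exist only if $\gcd(p,n)\le2$, or if $\gcd(p,n)=4$ and $r\equiv p\equiv q\equiv n\equiv4\pmod8$.
- Theorem 1.3: $G(r,p,q,n)\cong G(r,p',q',n)$ if $pq=p'q'$, $\gcd(p,n)=\gcd(p',n)$ and $\gcd(q,n)=\gcd(q',n)$.

In the cases allowed by the first result, the second applies with $p'=\gcd(p,n)$. This replacement preserves the conditions in Theorem C. So we assume that **$p\in\{1,2,4\}$, and that $r\equiv q\equiv n\equiv4\pmod8$ if $p=4$.**

Write elements of $W=\mathbb Z_r^n\rtimes S_n$ as $xs$, and regard them as monomial matrices. Put $\Sigma(xs)=\sum x_j$. Let $e_j$ be the standard basis and $\alpha_{ij}=e_i-e_j$. Let $\mathbf1_A$ be the indicator vector of $A$, and $\mathbf1=(1,\dots,1)$. Then $G=G(r,p,q,n)=N\rtimes S_n$, where
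$$N=\{x:p\mid\Sigma x\}/\langle\tfrac rq\mathbf1\rangle,\qquad\widehat N=\{\chi:q\mid\Sigma\chi\}/\langle\tfrac rp\mathbf1\rangle,\qquad\chi(x)=e^{2\pi i\,\chi\cdot x/r}.$$
Elements of $\widehat N$ are *weights*. By (F4), $V$ is Gelfand if and only if each weight space $V^\chi$ is Gelfand for the stabilizer $S_\chi$ of the weight.

Let $\tau_0(xs)=(-x)s$. Then $\mathcal I_{\tau_0}=X/C_q$, where $X$ is the set of symmetric or antisymmetric matrices in $G(r,p,n)$. The action is $g*\omega=g\omega g^T$, a formula we use for all $g\in W$. In particular
$$a*(xw)=(x+(1+w)a)w\qquad(a\in\mathbb Z_r^n).$$

A symmetric matrix $xw$ has the *parity set* $A=\{j\in\operatorname{Fix}w:x_j\text{ odd}\}$, and it equals $a*(\mathbf1_Aw)$ for some $a$. An antisymmetric matrix lies over a fixed-point-free $w$ and equals $a*J$ for some $a$. Here $J=h\mathbf1_Ew$, and $E$ is any set containing one point of each 2-cycle.

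## 6. Existence

Let $p=2$ and $D=G(r,2,n)$. For vectors $\chi\in\mathbb Z_r^n$ with even sum, let $W$ act on symbols $[\chi]$ by $x[\chi]=\chi(x)[\chi]$ and $s[\chi]=[s\chi]$. With $L_w$ as in (F3), put
$$\mathcal S=\bigoplus_{w\chi=\chi}L_w\otimes[\chi],\qquad\mathcal A=\bigoplus_{w\chi=\chi+h\mathbf1}\mathbb Cw\otimes[\chi].$$
The sums run over pairs $(w,\chi)$ with $w\in\operatorname{Inv}S_n$, and $S_n$ conjugates the symbols $w$. Define $T[\chi]=[\chi+h\mathbf1]$. Then $Tg=(-1)^{\Sigma g}gT$ for $g\in W$.

The next lemma is a form of Caselli's Gelfand model [C]. Our task will be to make it monomial on twisted involutions.

**Lemma 1.** *For $\delta=\pm1$, the sum of eigenspaces $\mathcal S^{T=\delta}\oplus\mathcal A^{T=-\delta}$ is a Gelfand module of $D/C_2$.*

*Proof.* If $\chi+h\mathbf1$ is not a permutation of $\chi$, then $S_\chi$ is a Young subgroup and (F3) applies.

Otherwise $S_\chi=Y\wr\langle s\rangle$, where $Y$ is a Young subgroup of $S_k$ and $s$ swaps the two halves. Let $M$ be the model (F3) of $Y$. The element $s$ acts trivially on each $L_{(w,w)}$, because $w$ moves an even number of points. So $\mathcal S$ contributes $M\otimes M$, with $s$ acting as $\delta$ times the flip. This contains each irreducible once, except for the modules $U\otimes U$ on which $s$ is $-\delta$ times the flip. The contribution of $\mathcal A$ is induced from $\operatorname{diag}(Y)\times\langle s\rangle$, and by (1) it is exactly the sum of these missing modules. ∎

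**Lemma 2.** *Let $\theta(w,\chi)\in\mathbb C^\times$ be an $S_n$-invariant function, regarded as a diagonal operator on $\mathcal S$. Suppose that $\theta(w,\chi+h\mathbf1)=\theta(w,\chi)^{-1}$, and that $\theta=1$ on every $S_n$-orbit of pairs preserved by $T$. Then $T\theta$ is conjugate to $T$ by a $W$-automorphism of $\mathcal S$.*

*Proof.* Choose one orbit from each pair of distinct orbits swapped by $T$. Put $F=\theta$ on the chosen orbits and $F=1$ elsewhere. Then $F^{-1}TF=T\theta$. ∎

### A monomial basis

Suppose $v$ is a combination, with all coefficients nonzero, of the $[\chi]$ in a coset of $(1+w)\mathbb Z_r^n=\ker(1+w)^\perp$. By Fourier inversion, their span is the direct sum of the lines $\mathbb Cav$, for $a\in\mathbb Z_r^n/\ker(1+w)$.

For $A\subseteq\operatorname{Fix}w$ of even size, let $v_{w,A}$ be the sum of the $[\chi]$ with $w\chi=\chi$ and $\{j\in\operatorname{Fix}w:\chi_j\text{ odd}\}=A$. Put $m=h$ if $h$ is odd and $m=1$ otherwise. Label the line $L_w\otimes av_{w,A}$ by $a*(m\mathbf1_Aw)$. This makes $\mathcal S$ monomial on the symmetric part of $X$.

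If $kh$ is odd, then $\mathcal A=0$ and $X$ has no antisymmetric elements. Otherwise, choose $\iota$ with $\iota^2=(-1)^h$, and nonzero numbers $c_j$, $j\in\mathbb Z_r$, with $(-1)^jc_{j+h}=\iota c_j$. In rank two, the stabilizer of $J=he_1(1\,2)$ is $Q=\langle\alpha_{12},he_1(1\,2)\rangle$. It preserves the line through $v=\sum_jc_j[(j,j+h)]$. In rank $n$, the stabilizer $Q\wr S_k$ of $J$ therefore preserves the line through $w\otimes v^{\otimes k}$. The translates of this line make $\mathcal A$ monomial on the antisymmetric part of $X$.

On the $w$-component of $\mathcal A$, the operator $T$ acts as $w$. So it sends the line labelled $\omega$ to the line labelled by the negative matrix $-\omega$.

### The case $4\nmid r$

Put $\theta(w,\chi)=\prod\sqrt{-1}\,(-1)^{\chi_j}$, with one index $j$ from each 2-cycle of $w$. Since $h$ is odd, $T$ inverts each factor. On an orbit preserved by $T$, the two possible factors occur equally often. So Lemma 2 applies.

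On labels of $\mathcal S$, the operator $\theta$ adds $h$ to each moved coordinate, and $T$ adds $h$ to each fixed coordinate. Hence the involution $T\theta\oplus(-T)$ of $\mathcal S\oplus\mathcal A$ swaps the lines $\omega$ and $-\omega$. By Lemmas 1 and 2, its fixed space is a GIM of $D/C_2$.

The group $C_{q/2}$ has odd order and acts freely on $X/C_2$, with quotient $X/C_q$. Taking its invariants gives a GIM of $G$.

### The case $4\mid r$

The central element $z=\frac r4\mathbf1\in D$ acts on $[\chi]$ by $(-1)^{\Sigma\chi/2}$. Put $\varepsilon=(-1)^{kr/4}$ and $T_1=\varepsilon zT$. On each eigenspace of $z$ we have $T_1=\pm T$, so Lemma 1 also holds for $T_1$.

Let $A$ be the set of fixed points of $w$ at which $\chi$ is odd, and put
$$\theta(w,\chi)=\varepsilon(-1)^{\Sigma\chi/2+|A|/2}.$$
This function is $T$-invariant. On an orbit preserved by $T$, the values $j$ and $j+h$ occur equally often, both at fixed points and at moved points. Pairing them gives $\Sigma\chi/2\equiv kr/4+|A|/2\pmod2$, so $\theta=1$ there. By Lemma 2 we may replace $T_1$ on $\mathcal S$ by $T_1\theta=(-1)^{|A|/2}T$.

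This operator acts on the line labelled $\omega=a*(\mathbf1_Aw)$ by $(-1)^{\Sigma a+|A|/2}=(-1)^{\Sigma\omega/2}$. On $\mathcal A$, the operator $T_1$ preserves each line, since $z*\omega=-\omega$. By the commutation rule, its eigenvalue is a fixed sign times $(-1)^{\Sigma\omega/2}$.

We obtain a partition $X=X_+\sqcup X_-$ and Gelfand modules $V_\pm$ of $D/C_2$ that are monomial on $X_\pm$. Among the symmetric matrices, and also among the antisymmetric ones, the two parts are distinguished by $\Sigma\bmod4$.

*Suppose $r/q$ is even.* Then $C_{2q}/C_2$ acts freely on $X_\pm$, and its orbits are the $C_q$-cosets. Take the $C_{2q}$-invariants of $V_+$, together with the subspace of $V_-$ on which $C_{2q}$ acts by its character of order two. Their sum is a Gelfand module of $G$, monomial on $X/C_q$.

*Suppose $r/q$ and $k$ are odd.* A generator of $C_q$ has $\Sigma\equiv2\pmod4$. So each $C_q$-coset in $X$ meets $X_+$ in one free orbit of $C_q/C_2$. Hence $V_+^{C_q}$ is a GIM of $G$.

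This proves existence under the first condition of Theorem C.

## 7. Nonexistence

The remaining cases are:

- **(I)** $p=1$;
- **(II)** $p\in\{2,4\}$, $4\mid r$, $4\mid n$, and $r/q$ is odd.

### The automorphism

**Lemma 3.** *In these cases, if $G$ has a GIM for $\tau$, then either it has one for $\tau_0$, or we are in case (II) with $r=n=4$ and $\tau=\operatorname{Ad}(b)$ for some $b\in W$.*

*Proof.* By (F1), $\tau$ preserves $N$ and induces a class-preserving, hence inner, automorphism of $S_n$. Compose $\tau$ with an inner automorphism to get $\tau_1$, trivial on $G/N$. Then $\phi=-\tau_1|_N$ commutes with $S_n$ and preserves each $S_n$-orbit.

The element $\phi(\alpha_{12})$ lies in $(1-(1\,2))N=\langle\alpha_{12}\rangle$ and is conjugate to $\alpha_{12}$. So it is $\epsilon\alpha_{12}$ with $\epsilon=\pm1$, where we take $\epsilon=1$ if $r=2$. It follows that every $\phi(x)-\epsilon x$ is $S_n$-invariant, hence scalar. Writing $\phi(pe_1)=pe_j$, we find that $pe_j-\epsilon pe_1$ is scalar, hence zero. Thus $\phi=\epsilon$, and $\epsilon=1$ if $p=1$.

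If $\epsilon=-1$, then $(2,-1,-1,0,\dots,0)$ is, up to a scalar shift, a permutation of its negative. Comparing the multiplicities of the entries forces $r=n=4$.

For $s_j=(j\ j{+}1)$, (F1) gives $\tau_1(s_j)=(m_j\alpha_{j,j+1})s_j$ for some $m_j$. This is the conjugate of $s_j$ by any vector $t$ with $t_j-t_{j+1}=m_j$ for all $j$. So for some $b\in W$ we have $\tau=\operatorname{Ad}(b)$ if $\epsilon=-1$, and $\tau=\operatorname{Ad}(b)\tau_0$ if $\epsilon=1$.

In the latter case $b\tau_0(b)$ centralizes $G$ and is therefore scalar, so $b^T=\pm b$. The map $\omega\mapsto\omega b$ identifies $\mathcal I_\tau$ with $X_b/C_q$, where $X_b$ consists of the symmetric and antisymmetric matrices with $\Sigma\equiv\Sigma b\pmod p$.

If $p=1$ or $\Sigma b$ is even, then $X_b=a*X$ for some $a\in W$. Twisting the model by $\operatorname{Ad}(a)$ gives a GIM for $\tau_0$. Otherwise $X_b$ has no elements over fixed-point-free involutions, and it has as many as $X$ over every other involution. Then $|\mathcal I_\tau|<|\mathcal I_{\tau_0}|$, contrary to (F1). ∎

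### Blocks

Let $V$ be a GIM for $\tau_0$. Write $\lambda_\omega$ for the character by which the stabilizer of $\omega$ acts on $V_\omega$.

A *block* is an $N$-orbit $O$ in $\mathcal I_{\tau_0}$. It lies over some $w\in\operatorname{Inv}S_n$. The $N$-module $V_O=\bigoplus_{\omega\in O}V_\omega$ is induced from $\ker(1+w)\le N$. So its weights form a coset of $(1+w)\widehat N$, each with multiplicity one. We say that $O$ *carries* these weights.

Suppose $O$ carries $\chi$, that $s\in S_\chi$, and that $ys\in G$ fixes $\omega\in O$. Projecting $V_\omega$ to $V^\chi$ shows that
$$s\text{ acts on }V_O^\chi\text{ by }\lambda_\omega(ys)\chi(y)^{-1}.\tag{2}$$

If $\omega=a*(\mathbf1_Aw)$, let $S_{w,A}$ be the stabilizer of $(w,A)$ in $S_n$. Then $aS_{w,A}a^{-1}$ fixes $\omega$. This group is generated by involutions, so $\lambda_\omega$ is trivial on its elements of odd order. This gives the following rule.

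**Counting rule.** *Let $c$ be a cycle of odd length at least $3$, with at most three fixed points, and suppose that $c$ fixes the vector $\chi$. Then the trace of $c$ on $V^\chi$ is the number of $c$-stable blocks carrying $\chi$.*

Indeed, the involution $w$ of a $c$-stable block fixes the support of $c$ pointwise, so the block is symmetric. Its parity set is determined at least up to complement in $\operatorname{Fix}w$, so $c$, having odd order, preserves it. By (2), the block contributes $1$.

### Case (I)

A block over an involution $w$ with fixed points is determined by $w$ and a parity set $A$. Denote it by $(w,A)$.

**Suppose $r>2$.** The block $(1,\{1\})$ carries an $S_{n-1}$-stable coset of $2\widehat N$. For $\chi$ in this coset, $\chi_2,\dots,\chi_n$ have the same parity. So does $\chi_1$, since $\Sigma\chi$ is even. The coset is therefore $S_n$-stable, and all $n$ blocks $(1,\{j\})$ carry it.

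Adding $2\alpha_{12}$ if necessary, choose a nonconstant $\chi$ in the coset. The lines $V_{e_j}$ span $\mathbb C^n$ or $\operatorname{sgn}\otimes\mathbb C^n$, and this space embeds in $V^\chi$ as an $S_\chi$-module. It is not multiplicity-free, since $S_\chi$ is intransitive. This is a contradiction.

**Suppose $r=2$ and $n\ge6$.** Parity sets are now taken up to complement, and each block over $1$ carries a single weight. An $(n-1)$-cycle stabilizes two blocks and has trace $1$ on both $V^0$ and $V^{\mathbf1}$. After tensoring with a linear character, we may assume that $(1,\emptyset)$ carries $0$ and each $(1,\{j\})$ carries $\mathbf1$.

Put $u=(1\,2)$, $\alpha=e_1+e_2$, $\beta=\mathbf1+\alpha$ and $c=(4\,5\cdots n)$. The $c$-stable blocks are the $(1,A)$ with $A\subseteq\{1,2,3\}$ and the $S_3$-conjugates of $(u,\emptyset)$ and $(u,\{3\})$. The traces of $c$ on $V^0$, $V^{\mathbf1}$ and $V^\alpha$ are $4$, $4$ and $2$.

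By $S_{n-2}$-invariance, $(u,\emptyset)$ carries $\{0,\alpha\}$ or $\{\mathbf1,\beta\}$. The second choice would give trace at least $6$ on $V^{\mathbf1}$. So the first holds, and we have found all four blocks contributing to $V^0$. In particular $(u,\{3\})$ does not carry $0$, and hence does not carry $\alpha$.

Exactly one more $c$-stable block carries $\alpha$, and it must be $u$-stable. It is not $(1,\{1,2,3\})$, whose weight is $S_3$-invariant. Hence $(1,\{1,2\})$ carries $\alpha$.

Now let $g=(1\,2)(3\,4\cdots n)$, $v=(3\,4\cdots n)^{k-1}$ and $F=\{3,5,\dots,n-1\}$. The $g$-stable blocks lie over $1,u,v,uv$. We count the lines they contribute to $V^0\oplus V^\beta$.

- **Over $1$.** The block $(1,\emptyset)$ contributes one line and $(1,\{1,2\})$ contributes none. The other two, $(1,F\cup\{1\})$ and $(1,F\cup\{2\})$, are swapped by $u$ and contribute equally many.
- **Over $u$.** Each of $(u,\emptyset)$ and $(u,F)$ carries $\{0,\alpha\}$ or $\{\mathbf1,\beta\}$, by $g$-invariance. They contribute two lines in total.
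- **Over $v$.** Since $\beta\in(1+v)\widehat N$, each block contributes zero or two lines.
- **Over $uv$.** There is one symmetric and one antisymmetric block. The group $(1+uv)\widehat N$ consists of the indicators of unions of an even number of 2-cycles. If $k$ is odd it contains $\beta$, so each block contributes zero or two lines. If $k$ is even, invariance under each 2-cycle forces the carried weights to be constant on 2-cycles. Each block then carries exactly one of $0$ and $\beta$.

The total is odd. The reflection of the cycle $(3\,4\cdots n)$ that fixes $3$ inverts $g$ and preserves all these lines. So $g$ acts on each of them by $\pm1$, and its trace on $V^0\oplus V^\beta$ is odd. But $g$ has no square root, so the trace is $0$. This is a contradiction.

### Case (II), except for $r=n=4$

For fixed-point-free $w$, with $E$ as in §5, put $y_0=\frac rq\mathbf1_E$. It acts trivially on the twisted involutions over $w$. If $p=2$ then $y_0\in N$. If $p=4$ then $\Sigma y_0\equiv2\pmod4$.

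Every block over an involution $w$ is stable under the permutations that centralize $w$ and fix $\operatorname{Fix}w$ pointwise. For symmetric blocks, these permutations lie in $S_{w,A}$. For antisymmetric blocks, those preserving $E$ fix $J$. A 2-cycle $(i\,j)$ of $w$ acts on $J$ as both $he_i$ and $he_i+y_0$ do, and one of these lies in $N$.

Consequently, for $w\ne1$, the value $\mu_\omega=\lambda_\omega(\alpha_{ij})$ is a sign independent of the 2-cycle $(i\,j)$ of $w$.

**Lemma 4.** *Unless $r=n=4$, we have $\mu_\omega=1$ whenever $w\ne1$ has fixed points, and the signs $\mu_\omega$ over a fixed-point-free $w$ sum to $0$.*

*Proof.* Let $n_w$ be the number of twisted involutions over $w$. It equals the order of $\ker(1-w)\le N$. For $t\in N$, computing the trace on $V$ directly and by (F1) gives
$$\sum_{w:\,(1+w)t=0}\ \sum_{\omega\text{ over }w}\lambda_\omega(t)=\sum_{w:\,t\in(1-w)N}n_w.\tag{3}$$

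Take $t=\alpha_{12}+\alpha_{34}+\dots+\alpha_{2j-1,2j}$ with $j<k$ odd. As $r\ge4$, we have $(1+w)t=0$ exactly when $w$ matches the entries $1$ with the entries $-1$. In that case $\lambda_\omega(t)=\mu_\omega$.

If such a $w$ has a fixed point, then $t\in(1-w)N$, because the fixed coordinate can be used to adjust $\Sigma$. If $w$ has none, then $(1-w)x=t+d\mathbf1$ implies $2d=0$, so $d$ is even and $\Sigma x\equiv j$ is odd. Thus $t\notin(1-w)N$.

Let $m_0$ be the sum of the signs over one fixed-point-free involution. Let $m_2$ be the number of negative signs over one involution with two fixed points. Equation (3) with $j=k-1$ and with $j=1$ gives
$$m_0=2m_2,\qquad m_0\ge2(k-1)m_2.$$
So $m_0=0$ if $n\ge8$.

If $n=4$, there are $4r^2/(pq)$ twisted involutions over a fixed-point-free involution. Over a transposition there are $r^3/(pq)$, forming at most two blocks of equal size. Thus $m_2>0$ forces $r^3\le4r^2$, that is, $r=4$.

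Hence $m_0=0$. Now (3) with $j=1$ excludes negative signs over all involutions with fixed points. ∎

**Suppose $p=2$.** Let $w$ be fixed-point-free, with a 2-cycle $s=(i\,j)$. Invariance of the block gives $1=\lambda_\omega((1-s)y_0)=\mu_\omega^{r/q}$. Therefore
$$\mu_\omega=1\quad\text{for every }\omega\text{ over a fixed-point-free involution.}\tag{4}$$
This contradicts Lemma 4.

**Suppose $p=4$.** The blocks over $1$ are determined by their parity sets, of even size, up to complement. The subgroup $2\widehat N$ consists of the weights whose coordinates all have the same parity. Both facts follow by shifting by a scalar, halving, and correcting the sum by $he_1$. By $S_n$-invariance, $(1,\emptyset)$ carries $2\widehat N$.

Put $g=(1\,2)(3\,4\cdots n)$, $w=g^{k-1}$ and $E=\{1,3,\dots,n-1\}$. Since $k$ is even, $w$ is fixed-point-free and $E$ meets each of its 2-cycles once. Choose $\chi\in2\widehat N$ as follows:
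$$\chi=h\mathbf1_E\quad(n\ge12),\qquad\chi=(2,\,2+h,\,-2,\,-2+h)\quad(n=4,\ r\ge12).$$
The stabilizer $S_\chi$ is $S_k\wr S_2$ in the first case and $\langle g\rangle$ in the second. It contains $g$ but no square root of $g$. So $g$ has trace $0$ on $V^\chi$. We show that the blocks give a positive trace.

*Blocks over other involutions than $1$ and $w$.* If $n\ge12$, the two other involutions commuting with $g$ have fixed points, and $\chi(\alpha_{ij})=-1$ on their 2-cycles. By Lemma 4 their blocks do not carry $\chi$. If $n=4$, the same argument excludes $(1\,2)$ and $(3\,4)$. For every other pair $\{i,j\}$ we have $\chi(\alpha_{ij})\ne\pm1$, which excludes the rest.

*Blocks over $1$.* The block $(1,\emptyset)$ contributes $1$, because $g$ is even. If $(1,\{1,2\})$ carried $\chi$, all its conjugates would carry $2\widehat N$. For $n=4$ this contradicts $\dim V^\chi=2$. For $n\ge12$, the cycle $(4\,5\cdots n)$ would have trace at least $4$ on $V^{2\alpha_{12}}$, although it has at most two square roots in the stabilizer of that weight.

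For $n\ge12$ there are two more $g$-stable blocks over $1$, namely $O=(1,E)$ and $uO$, where $u=(1\,2)$. Suppose they carry $\chi$, and let $yg$ fix $x\in O$. Then $2y=(1-g)x+d\mathbf1$ with $d$ odd. Adding the first two coordinates shows that $y_1+y_2$ is odd. Since $u\chi=\chi+h(e_1+e_2)$, formula (2) shows that $g$ acts by opposite scalars on $V_O^\chi$ and $V_O^{u\chi}$. Conjugating the second line by $u$, we see that the contributions of $O$ and $uO$ cancel.

*Blocks over $w$.* Since $\Sigma y_0\equiv2\pmod4$, the only blocks are those of $\omega=w$ and $\omega=J$. Suppose one carries $\chi$. We show that $\lambda_\omega(g)=1$.

The permutations that centralize $w$ and preserve $E$ form a copy of $S_k$ fixing $\omega$. The element $gw$ lies in it and has odd order, so $\lambda_\omega(gw)=1$. Split the 2-cycles of $w$ into two halves, with products $w_1,w_2$ and supports $P_1,P_2$. Choose $\pi$ in this $S_k$ swapping the halves.

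If $\omega=w$, then $w=[w_1,\pi]$ is a commutator in the stabilizer, so $\lambda_\omega(w)=1$.

If $\omega=J$, put $b_j=\frac r4\mathbf1_{P_j}w_j$. Then $y_0b_1$ lies in $G$ and fixes $\omega$. Its commutator with $\pi$ is $b_1^{-1}b_2$. In $G$ we have $w=b_1^2\cdot b_1^{-1}b_2$, so
$$\lambda_\omega(w)=\lambda_\omega(b_1^2)=\chi(h\mathbf1_{P_1})=1,$$
because $\chi$ has even coordinates.

Thus the trace of $g$ on $V^\chi$ is at least $1$, a contradiction.

## 8. The three remaining groups

It remains to treat $G(2,1,2,4)$, $G(4,4,4,4)$ and $G(4,2,4,4)$. For $\tau=1$, a block over $w$ carries a coset of $(1-w)\widehat N$, and (2) still holds.

Put $u=(1\,2)$, $u'=(3\,4)$, $w=uu'$, $Y=\langle u,u'\rangle$ and $P=C_{S_4}(w)$. Let $\delta$ be the nontrivial character of $P/Y$, and let $\rho$ be the irreducible character of $P$ of degree two. Write
$$\Theta=\operatorname{Ind}_Y^{S_4}\operatorname{sgn}=[22]+[211]+[1^4].$$

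Each table row defines a linear character of $C_G(\omega)$. It agrees with $\chi$ on $C_N(\omega)$ and has the stated values on the remaining generators. The last three columns give the weight spaces of the induced module, computed from (2).

### $G(2,1,2,4)$ has an involution model

The weight orbits are represented by $0$, $\mathbf1$ and $1100$.

| $\omega$ | $\chi$ | Other values | $V^0$ | $V^{\mathbf1}$ | $(u,u')$ on $V^{1100}$ |
|---|---|---|---|---|---|
| $1$ | $0$ | trivial on $S_4$ | $[4]$ | | |
| $e_1+e_2$ | $0$ | $\delta$ on $P$ | $[31]$ | | |
| $e_3u$ | $0$ | $-1$ on $e_3u,\ e_1u'$ | $\Theta$ | | $(-,+)$ |
| $e_4$ | $\mathbf1$ | trivial on $S_3$ | | $[4]+[31]$ | |
| $u$ | $\mathbf1$ | $\operatorname{sgn}$ on $Y$ | | $\Theta$ | $(-,-)$ |
| $w$ | $1100$ | trivial on $P$ | | | $(+,+)$ |
| $(e_1+e_3)w$ | $1100$ | $-1$ on $e_1u,\ e_3u'$; $1$ on $(1\,3)(2\,4)$ | | | $(+,-)$ |

In the last row, the centralizer is $((\mathbb Z_4\wr S_2)/\{\pm1\})\rtimes\langle e_1+e_3\rangle$. Here $e_1+e_3$ inverts both cyclic factors and commutes with the swap, so the character is well defined. In every other row of both tables, the listed elements generate a complement to $C_N(\omega)$ that preserves the restriction of $\chi$.

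### $G(4,4,4,4)$ has an involution model

The weight orbits are represented by $0$, $2200$ and $\alpha_{12}$, with stabilizers $S_4$, $P$ and $\langle u'\rangle$.

| $\omega$ | $\chi$ | Other values | $V^0$ | $V^{2200}$ | $u'$ on $V^{\alpha_{12}}$ |
|---|---|---|---|---|---|
| $1$ | $0$ | trivial on $S_4$ | $[4]$ | | |
| $2e_1+2e_2$ | $2200$ | trivial on $P$ | | $1$ | |
| $u$ | $0$ | $\operatorname{sgn}$ on $Y$ | $\Theta$ | $\operatorname{sgn}+\delta\operatorname{sgn}$ | $-$ |
| $w$ | $0$ | $\delta$ on $P$ | $[31]$ | $\delta+\rho$ | |
| $e_1we_1^{-1}$ | $\alpha_{12}$ | trivial on $e_1Pe_1^{-1}$ | | | $+$ |

In both tables the sum is Gelfand by (F4). The listed classes are distinct, so by (F1) they exhaust $\operatorname{Inv}G$.

### $G(4,2,4,4)$ has no GIM

Call a weight *uniform* if its coordinates all have the same parity. Let $w,w',w''$ be the fixed-point-free involutions. Put $\beta_w=2200$, and define $\beta_{w'},\beta_{w''}$ by conjugation. The uniform weights are $0$ and $\mathbf1$, with weight spaces of dimension $10$, and the six weights $\beta_\bullet$ and $\mathbf1+\beta_\bullet$, with weight spaces of dimension $6$. The total dimension is $56$.

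**First suppose $\tau=\tau_0$.** Each block over $1$ has a transitive stabilizer, so it carries only uniform weights. By (4), the same holds over $w,w',w''$. These blocks supply $32+24=56$ dimensions. But a block over $u$ carries weights $\chi$ and $\chi+1120$ with $\chi_1\equiv\chi_2\pmod2$, and one of these is uniform. This is a contradiction.

**Now suppose $\tau=\operatorname{Ad}(b)$ with $b\in W$.** The element $\alpha_{12}w=e_1we_1^{-1}$ is not $G$-conjugate to $w$, so (F1) forces $\Sigma b$ to be even. Since $G$ has trivial centre, (F2) lets us take $\tau=1$. The blocks are as follows.

- Over $1$ there are eight, in classes of sizes $1,3,4$. Each carries one uniform weight. For the classes of sizes $1$ and $4$, it is $0$ or $\mathbf1$.
- Over $u$ there are two, represented by $u$ and $2e_3u$. Both are $u'$-stable, so each carries exactly two uniform weights, differing by $\beta_w$.
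- Over $w$ there are four, represented by $w$, $\alpha_{12}w$, $(e_1+e_3)w$ and the $u$-conjugate of the last. Each carries a coset of $\{0,\beta_w,\mathbf1+\beta_{w'},\mathbf1+\beta_{w''}\}$.

Since $56=8+24+2\cdot12$, exactly two blocks over $w$ carry uniform weights. The equation $\dim(V^0\oplus V^{\mathbf1})=20$ then forces the class of size $3$, and exactly one block $O$ over $u$, to carry $0$ or $\mathbf1$. After tensoring with a linear character, assume that $O$ carries $0$.

Suppose $m\le2$ blocks over $w$ carry $0$. Counting lines in $V^{\beta_w}$ gives
$$6=2+(0\text{ or }4)+m+2(2-m).$$
So $m=0$, and $V^{\beta_w}$ consists of two lines from the class of $O$ and four lines over $w',w''$.

The group $Y$ acts by the same character $\theta$ on $V_O^0$ and $V_O^{\beta_w}$. This follows from (2), using the centralizing elements $u,u'$ if $u\in O$, and $2e_3u,\ 2e_1u'$ otherwise. The traces of $u$ and $w$ on $V^{\beta_w}$ are $0$ and $2$. The first gives $\theta(u)=-\theta(u')$. The second then shows that $w$ acts trivially on all four lines over $w',w''$.

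Now $V^0$ contains $\operatorname{Ind}_Y^{S_4}\theta=[31]+[211]$. So the class of size $4$ must carry $\mathbf1$. Thus $V^{\mathbf1}$ consists of its four lines and six lines over $w,w',w''$.

For a block over $w$ with uniform weights, and $s\in\{w',w''\}$, the element $s$ acts by the same scalar at the weights $\mathbf1$ and $\beta_s$. To see this, apply (2) to the three listed representatives. For the first take $y=0$, and for the second take $y=(1-s)e_1$. For the third take $y=0$ if $s=(1\,3)(2\,4)$, and $y=e_1+e_3$ otherwise. In each case $(\mathbf1+\beta_s)(y)=1$. The fourth block follows by conjugation.

Hence the Klein group $\{1,w,w',w''\}$ acts trivially on those six lines. So $w$ has trace $6$ on $V^{\mathbf1}$, whereas it has two square roots in $S_4$. This contradiction completes the proof of Theorem C. ∎
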